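\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{discussion}[theorem]{Discussion}
\newcommand{\1}{\mathds{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dt}{{\det}_2}
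\allowdisplaybreaks

\title{A Laplace Principle for Complex Weights on Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Laplace principle for complex-valued and sign-changing functionals of small-noise diffusions. Let $Y^{(p)}$ solve a stochastic differential equation with analytic path-dependent coefficients and noise of size $p^{-1/2}$, which may be multiplicative and degenerate. For a holomorphic functional $\varphi$ we show that, after an arbitrarily small source term is inserted on both sides,
\[
\big|\E\big[\varphi(Y^{(p)})^p\big]\big|^{1/p}
\longrightarrow
\inf_{\Gamma}\ \sup_{h\in\Gamma}\
\Big|e^{-\frac12\int_0^T h_t\cdot h_t\,dt}\,\varphi(z^{h})\Big|.
\]
Here $z^h$ is the deterministic path driven by a complex control $h$, and $\Gamma$ runs through complex deformations of the space of real controls. For an open dense set of sources, the expectation is asymptotic to the contribution of a single nondegenerate complex extremal. Nothing is assumed about the existence, nondegeneracy or compactness of critical points. Consequences include the exact exponential rate of stochastic oscillatory integrals under small real perturbations. The proof combines a finite-dimensional reduction with Morse theory for a penalized height function, whose tangent planes supply the sources.

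\medskip
\noindent\emph{MSC2020 subject classifications.} Primary 60F10, 60H10, 41A60; secondary 32E10, 58E05.
\end{abstract}

\maketitle

\section{Introduction}

The Laplace principle reduces small-noise expectations of positive functionals to deterministic control. For signed or complex functionals, cancellation can change the exponential rate, and the expected substitute is the method of steepest descent in a complexified path space. In this paper we justify that method for analytic stochastic differential equations.

Our starting point is the work of Criens, Hartmann and Kupper \cite{CHK}. They represent $L^p$-norms on Wiener space by stochastic control, in the line of \cite{BD,vH}. For a diffusion $Y^{(p)}$ with noise of order $p^{-1/2}$ and a uniformly continuous $\varphi\ge0$, they deduce a quantitative form of
\begin{equation}\label{eq:real}
\E\big[\varphi(Y^{(p)})^p\big]^{1/p}\longrightarrow
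\max_{h}\ e^{-\frac12\int_0^T|h_t|^2dt}\varphi(z^h),
\end{equation}
where $z^h$ solves the equation with the noise replaced by the control $h$; see \cite[Theorem~3.1]{CHK}. We determine what replaces \eqref{eq:real} when $\varphi$ is not positive.

To this end we let $h$ be complex and insert a source $w$, that is, an exponential tilt of the noise and of the path. Write $M_p(w)$ for the tilted $p$-th moment and $\Psi_w(h)$ for the tilted version of the function maximized in \eqref{eq:real}. The maximum becomes the minimax
\[
V(w)=\inf_\Gamma\sup_{h\in\Gamma}|\Psi_w(h)|
\]
over contours $\Gamma$, made precise in Definition~\ref{def:V}. Theorem~\ref{thm:main} shows that, for an open dense set of sources,
\begin{equation}\label{eq:intro}
M_p(w)=\Psi_w(h_w)^p\big(c_w+o(1)\big),\qquad c_w\neq0,\qquad |\Psi_w(h_w)|=V(w),
\end{equation}
with a nondegenerate critical point $h_w$ of $\Psi_w$. At every source without exception, $V(w)$ is the exact exponential rate of the supremum of $|M_p|$ over a vanishing neighborhood.

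The closest probabilistic results are the Laplace and stationary phase expansions of Ben Arous \cite{BA}, which are organized around real minimizers, and the complex changes of variables of Malliavin and Taniguchi \cite{MT}. Expansions of infinite-dimensional oscillatory integrals for particular classes of phases are given in \cite{AHK,AM}. Shifting a contour gives upper bounds. The difficulty is the lower bound, since the relevant saddles may lie far from the real paths, cancel one another, or escape to infinity. We know of no earlier general lower bound of this kind on Wiener space.

In finite dimensions, the global theory is due to Fedoryuk and Pham \cite{Fed,Pham}. It requires the exclusion of critical points at infinity. For polynomial phases these disappear after a generic linear perturbation \cite{Bro}, and for rational integrands they are studied in \cite{BMP}. Such algebraic tools are not available for the solution map of a differential equation. The extension to path integrals is widely used in physics \cite{Wit,Fel}, and a conjectural framework for it is proposed in \cite{KS}. Formula \eqref{eq:intro} proves its leading-order prediction for diffusions with generic sources.

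\subsubsection*{Proof sketch}
We first integrate out the fine scales of the noise. This leaves a finite-dimensional holomorphic integral whose integrand is close to $\Psi_w^p$ on the exponential scale. We then apply Morse theory to $|\Psi_w|^2+\lambda\chi$, where $\chi$ is a convex penalty on the control and its path. The penalty makes sublevel sets compact, as in the argument of Andreotti and Frankel \cite{AF}, so a descending contour is stopped by a critical point.

The main step is to replace $\chi$ by its tangent plane at that point, an idea familiar from perturbed optimization \cite{Ste}. The tangent plane is the real part of a source. It turns the critical point into a holomorphic saddle, and by convexity it leaves the rest of the contour strictly lower. Hence no cancellation can occur. A comparison with the real contour shows that this source is small when $\lambda$ is small. The estimates do not depend on the dimension, which allows us to return to Wiener space.

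\medskip
Section~\ref{sec:main} contains the statement, Section~\ref{sec:app} two applications, and Section~\ref{sec:proof} the proof. The appendices supply estimates for equations with complex controls and a dimension-free Morse lemma.

\section{A Laplace principle for holomorphic functionals}\label{sec:main}

\subsection{Setup}
Let $X$ be a $d$-dimensional Brownian motion on $[0,T]$. Put $H:=L^2([0,T];\R^d)$. Its complexification $H_\C$ carries the Hermitian norm $|\cdot|$ and the \emph{bilinear} form $\la g,h\ra:=\int_0^Tg_t\cdot h_t\,dt$, which we use to define gradients and Hessians. We write $X(g):=\int_0^Tg_t\cdot dX_t$ and $\|y\|_t:=\sup_{s\le t}|y_s|$.

Fix an open set $\R^d\subset\cO\subset\C^d$ and a proper holomorphic map $f\colon\cO\to\C^{d'}$. The basic case is $\cO=\C^d$ and $f(y)=y$. Set $\Omega_\cO:=C([0,T];\cO)$. We are given $y_0\in\R^d$, a functional $\varphi\colon\Omega_\cO\to\C$, and coefficients $\mu,\sigma$ on $[0,T]\times\Omega_\cO$ with values in $\C^d$ and $\C^{d\times d}$.
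\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The coefficients are Borel and nonanticipative. The maps $\mu(t,\cdot)$, $\sigma(t,\cdot)$ and $\varphi$ are holomorphic. For each compact $K\subset\cO$, they are bounded on $C([0,T];K)$, uniformly in $t$.
\item\label{A2} On real paths, $\mu$ and $\sigma$ are real and $|\mu(t,y)|+|\sigma(t,y)|\le C(1+\|y\|_t)$.
\end{enumerate}
For integers $p\ge2$ and $h\in H_\C$, consider
\begin{align*}
dY^{(p)}_t&=\mu(t,Y^{(p)})\,dt+p^{-1/2}\sigma(t,Y^{(p)})\,dX_t, & Y_0^{(p)}&=y_0,\\
dz^h_t&=\big(\mu(t,z^h)+\sigma(t,z^h)h_t\big)\,dt, & z^h_0&=y_0.
\end{align*}
The first equation has a unique real strong solution. Let $\cD\supset H$ be the set of complex controls for which the second has a solution in $\Omega_\cO$.
\begin{enumerate}[label=(A\arabic*),start=3]
\item\label{A3} We have $\varphi(z^h)\ne0$ for some $h\in H$, and there is $\delta_0>0$ with
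\[
\sup_p\E\Big[|\varphi(Y^{(p)})|^{2p}e^{2\delta_0p\|f(Y^{(p)})\|_T}\Big]^{1/p}<\infty .
\]
\end{enumerate}
The moment bound holds if, on real paths, $\sigma$ is bounded and $f$ and $\log^+|\varphi|$ grow at most linearly. Data that extend only to a tube $\{|\Im y_j|<\alpha\}$ are covered by $f(y)=(y_j,g(e^{iy_j}))_{j\le d}$, with $g$ a proper holomorphic embedding of the corresponding annulus.

A \emph{source} is a pair $w=(b,\nu)$, where $b\in H_\C$ and $\nu$ is a $\C^{d'}$-valued measure on $[0,T]$. Sources form the dual of $\cX:=H_\C\times C([0,T];\C^{d'})$ with the maximum norm, so that $\|w\|=|b|+\|\nu\|_{\rm TV}$. Let $\cW:=\{w\colon\|\nu\|_{\rm TV}<\delta_0\}$ and $\varphi_\nu(y):=\varphi(y)\exp\int f(y_t)\cdot\nu(dt)$. Define
\[
M_p(w):=\E\Big[\varphi_\nu(Y^{(p)})^p\,e^{\sqrt p\,X(b)}\Big],
\qquad
\Psi_w(h):=\varphi_\nu(z^h)\,e^{\la b,h\ra-\frac12\la h,h\ra}.
\]
By \ref{A3} and the Cauchy--Schwarz inequality, $M_p$ is holomorphic on $\cW$ and
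\begin{equation}\label{eq:apriori}
|M_p(w)|^{1/p}\le Ce^{|\Re b|^2}.
\end{equation}
With $\iota(h):=(h,f\circ z^h)\in\cX$, we have $\Psi_{w+u}=\Psi_we^{u\circ\iota}$ for all sources $w,u$.

\subsection{The minimax formula}
Let $E_n\subset H$ consist of the functions that are constant on the $2^n$ dyadic subintervals of $[0,T]$, and put $N:=\dim E_n$. Set
\[
\cD_R:=\{h\in\cD\colon\|\iota(h)\|<R\},\qquad \cD_{n,R}:=\cD_R\cap(E_n)_\C .
\]
Chains are finite smooth singular chains with integer coefficients.

\begin{definition}\label{def:V}
An $(n,R)$-contour is a set $\Gamma=(E_n\setminus D)\cup\operatorname{supp}\Sigma$, where $D\subset\cD_R$ is a closed centered ball of $E_n$ and $\Sigma$ is an $N$-chain such that $\Sigma-D$ is a boundary in $\cD_{n,R}$. We set
\[
V_{n,R}(w):=\inf_{\Gamma}\sup_{h\in\Gamma}|\Psi_w(h)|,
\qquad
V(w):=\lim_{R\to\infty}\limsup_{n\to\infty}V_{n,R}(w).
\]
\end{definition}

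The limit in $R$ is decreasing. Since $E_n$ is itself a contour, $V(w)\le\sup_H|\Psi_w|$. We can now state the main result, in which $\dt$ is the Carleman--Fredholm determinant.

\begin{theorem}\label{thm:main}
Suppose that \ref{A1}--\ref{A3} hold.

\noindent(a) For every $w_0\in\cW$,
\[
\lim_{r\downarrow0}\liminf_{p\to\infty}\sup_{\|w-w_0\|<r}|M_p(w)|^{1/p}
=\lim_{r\downarrow0}\limsup_{p\to\infty}\sup_{\|w-w_0\|<r}|M_p(w)|^{1/p}
=V(w_0).
\]
(b) There is an open dense set $\cG\subset\cW$ such that, for every $w\in\cG$, the function $\Psi_w$ has a nondegenerate critical point $h_w\in\cD$ with $|\Psi_w(h_w)|=V(w)>0$ and
\begin{equation}\label{eq:main}
M_p(w)=\Psi_w(h_w)^p\big(mA+o(1)\big),
\qquad
A^2=\frac{e^{\E[Q]}}{\dt\big(-\nabla^2\log\Psi_w(h_w)\big)} .
\end{equation}
Here $m$ is a nonzero integer, $h_w$ is locally holomorphic in $w$, and $Q$ is the second variation \eqref{eq:Q} at $h_w$.
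\end{theorem}

\begin{discussion}
If $\varphi\ge0$ on real paths, then part (a) and the lower bound \eqref{eq:FW} below give $V(0)=\sup_H\Psi_0$. This is the value in \eqref{eq:real}, and the real contour is optimal.

Some perturbation is unavoidable. For $Y^{(p)}=X/\sqrt p$, $d=T=1$ and $\varphi(y)=y_1$, the sequence $|M_p(0)|^{1/p}$ vanishes for odd $p$ and tends to $e^{-1/2}$ for even $p$. Accordingly, the theorem does not claim a limit at a prescribed source, and Corollary~\ref{cor:zeros} gives a condition under which one exists. Unlike \cite{CHK}, we obtain no rate in $p$. The domain $\cO$ is part of the data, since it enters both the contours and the sources.
\end{discussion}

\section{Applications of the minimax formula}\label{sec:app}

Throughout this section, \ref{A1}--\ref{A3} are in force. We use the two-constants theorem \cite[Theorem~4.3.7]{Ran} in the following form. If $g$ is holomorphic on the unit disc, $|g|\le K$, and $|g|\le\kappa\le K$ on $(-1,1)$, then
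\begin{equation}\label{eq:two}
|g(i\eta)|\le\kappa^{1-\omega}K^{\omega},\qquad \omega=\tfrac4\pi\arctan\eta,\qquad 0<\eta<1 .
\end{equation}

\subsection{Stochastic oscillatory integrals}
Part (a) of Theorem~\ref{thm:main} does not require complex perturbations. For $b\in H$, let $Z^{(p,b)}$ solve the equation for $Y^{(p)}$ with the additional drift $\sigma b$.

\begin{corollary}\label{cor:osc}
Let $\varphi=e^{i\psi}$ and $\psi_\nu(y):=\psi(y)+\int f(y_t)\cdot\nu(dt)$. Put
\[
m_p(r):=\sup\Big\{\big|\E\big[e^{ip\psi_\nu(Z^{(p,b)})}\big]\big|^{1/p}\colon b,\nu\text{ real},\ \|(b,\nu)\|<r\Big\}.
\]
Then $\liminf_pm_p(r)$ and $\limsup_pm_p(r)$ both converge to $V(0)$ as $r\downarrow0$.
\end{corollary}

\begin{proof}
By the Cameron--Martin theorem, the expectation equals $e^{-p|b|^2/2}M_p(b,i\nu)$. Theorem~\ref{thm:main}(a) therefore gives the upper bound. Every source can be written as $u=u_1+iu_2$, where each $u_j$ has the form $(b,i\nu)$ with $b,\nu$ real, and $\|u_j\|\le\|u\|$. For $\|u\|<\eta r/2$, apply \eqref{eq:two} and \eqref{eq:apriori} to $s\mapsto M_p(u_1+su_2/\eta)$. This gives
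\[
|M_p(u)|^{1/p}\le\big(e^{r^2/2}m_p(r)\big)^{1-\omega}C^\omega .
\]
Take the supremum over $u$, use part (a), and let $\eta\downarrow0$. We obtain $\liminf_pm_p(r)\ge e^{-r^2/2}V(0)$.
\end{proof}

\subsection{Zeros and the unperturbed limit}
At a given source, the minimax formula can fail only if zeros of the moments accumulate there.

\begin{corollary}\label{cor:zeros}
If $w_0\in\cW$ has a neighborhood on which $M_p$ has no zeros for all large $p$, then $|M_p(w_0)|^{1/p}\to V(w_0)$.
\end{corollary}

\begin{proof}
On a ball of radius $r$ around $w_0$, the functions $g_p:=\log C-\frac1p\log|M_p|$ are positive and harmonic on complex lines. Harnack's inequality yields
\[
g_p(w_0)\le\frac{1+\eta}{1-\eta}\inf_{\|w-w_0\|<\eta r}g_p(w).
\]
By Theorem~\ref{thm:main}(a), letting $p\to\infty$ and $\eta\downarrow0$ gives $\liminf_p|M_p(w_0)|^{1/p}\ge V(w_0)$. The upper bound is contained in the same statement.
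\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has a probabilistic part, Proposition~\ref{prop:red}, and a topological part, Section~\ref{sec:morse}. We write $E=E_n$ and let $P$ be the orthogonal projection onto $E$. Let $\Xi$ be the standard Gaussian vector in $E$ with $\la\Xi,g\ra=X(g)$ for $g\in E$. Constants $C$ do not depend on $n$ or $p$, whereas constants $C_n$ may depend on $n$.

\subsection{Complex controls}\label{sec:controls}
Fix $R>0$. Choose a Lipschitz function $\vartheta\colon\C^d\to[0,1]$ with compact support in $\cO$ that equals one on $\{|f|\le R+3\}$. Multiplying $\mu(t,y)$ and $\sigma(t,y)$ by $\min_{s\le t}\vartheta(y_s)$ gives nonanticipative coefficients $\tilde\mu,\tilde\sigma$ on all complex paths. They are bounded and, by Cauchy's estimates, globally Lipschitz.

Gronwall's lemma for the truncated equation gives $r_0>0$ with the following properties. For $R'\le R+1$, the set $\{\|\iota\|\le R'\}$ is closed, and the $r_0$-neighborhood of $\cD_{R'}$ lies in $\cD_{R'+1}$. The paths $z^h$, $h\in\cD_{R+2}$, are equicontinuous and Lipschitz in $h$, and all paths within distance $r_0$ of them take values in $\{|f|<R+3\}$. The map $h\mapsto z^h$ is holomorphic by the implicit function theorem.

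For $h\in\cD_{R+2}$ and $z=z^h$, put $\cA_ty:=\mu'(t,z)y+(\sigma'(t,z)y)h_t$, where primes denote derivatives in the path. The operator $y\mapsto y-\int_0^\cdot\cA_ty\,dt$ has a uniformly bounded inverse, again by Gronwall's lemma. By the Riesz theorem and integration by parts, every bounded linear functional $\ell$ can therefore be written as
\begin{equation}\label{eq:k}
\ell(y)=\int_0^Tk_t\cdot\big(dy_t-\cA_ty\,dt\big)\qquad\text{whenever }y_0=0,
\end{equation}
where $k$ is deterministic and $\|k\|_T+\operatorname{var}(k)\le C\|\ell\|$. In particular, the gradient of $h\mapsto\ell(z^h)$ is $\sigma(\cdot,z)^\top k$. By the theorems of Arzel\`a--Ascoli and Helly,
\begin{equation}\label{eq:compact}
\big\{\sigma(\cdot,z^h)^\top k\colon h\in\cD_{R+2},\ \|k\|_T+\operatorname{var}(k)\le1\big\}\ \text{ is relatively compact in }H_\C .
\end{equation}

Let $Y^h$ solve
\[
dY^h_t=\big(\tilde\mu(t,Y^h)+\tilde\sigma(t,Y^h)h_t\big)dt+p^{-1/2}\tilde\sigma(t,Y^h)\,dX_t,\qquad Y^h_0=y_0 .
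\]
For $r>0$, let $T_r$ be the first time at which $|Y^h-z^h|$ reaches $r$, capped at $T$. The next lemma is proved in Appendix~\ref{app:sde}.

\begin{lemma}\label{lem:sde}
(i) Let $r\in(0,r_0)$ and $\eps>0$. For all large $n$ and every finite-dimensional complex subspace $L\subset H_\C$, there is an event $G$ on which $h\mapsto Y^h$ is holomorphic on $L\cap\cD_{R+1}$ and satisfies $\|Y^h-z^h\|_T<r/2$ there, and
\[
\E\big[\1_{G^c}e^{-n|\Xi|^2}\big]\le C_n\eps^p .
\]
The constant depends on $L$ only through its dimension.

\noindent(ii) For every $K>0$, all small $r$ and all large $n$,
\[
\sup_{p}\sup_{h\in\cD_{R+1}}\E\Big[\exp\big(Kp\|Y^h-z^h\|_{T_r}^2-n|\Xi|^2\big)\Big]<\infty .
\]
\end{lemma}

\subsection{Reduction to finite dimensions}
Fix $w_0=(b_0,\nu_0)\in\cW$ and set
\[
\cW_n:=\big\{w\in\cW\colon\|w-w_0\|<1,\ |(1-P)(b-b_0)|<1/n\big\}.
\]
With $c_p:=(pn/2\pi)^{N/2}$, we have
\[
M_p(w)=c_p\int_E\Theta^0_p(w,\zeta)\,d\zeta,\qquad
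\Theta^0_p(w,\zeta):=\E\Big[\varphi_\nu(Y^{(p)})^pe^{\sqrt pX(b)-\frac n2|\Xi-\sqrt p\zeta|^2}\Big].
\]
There is a constant $C_0$ such that, for all $n$, $w\in\cW_n$, $h\in H$ and $\rho>0$,
\begin{equation}\label{eq:tail}
|\Psi_w(h)|\le C_0e^{-|h|},\qquad
c_p\int_{|\zeta|>\rho}|\Theta_p^0(w,\zeta)|\,d\zeta\le C_n(C_0e^{-\rho})^p .
\end{equation}
Indeed, $Z^{(p,h)}\to z^h$ in probability, so the Cameron--Martin theorem gives the usual lower bound
\begin{equation}\label{eq:FW}
\liminf_p\E\big[g(Y^{(p)})^p\big]^{1/p}\ge g(z^h)e^{-|h|^2/2}
\end{equation}
for continuous $g\ge0$. With \ref{A3} this yields $|\varphi_\nu(z^h)|\le Ce^{|h|^2/4}$, and hence the first estimate. For the second, use $\1_{\{|\zeta|>\rho\}}\le e^{p(|\zeta|-\rho)}$, integrate in $\zeta$, and apply H\"older's inequality, \ref{A3} and $\E[e^{s|\Xi|}]\le2^{N/2}e^{s^2}$.

\begin{proposition}\label{prop:red}
Let $R>0$ and $\tau\in(0,\frac12)$. For all large $n$ and all $w\in\cW_n$, there are holomorphic functions $\Theta_p(w,\cdot)$ on $\cD_{n,R}$ with the following properties.

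\noindent(a) $|\Theta_p-\Theta_p^0|\le C_n\tau^p$ on $\cD_{n,R}\cap E$.

\noindent(b) $|\Theta_p(w,\zeta)|\le(|\Psi_w(\zeta)|+\tau)^p$.

\noindent(c) On $\{|\Psi_w(\zeta)|>\tau\}$, the equation $\nabla\log\Psi_w(h)=n(Ph-\zeta)$ has a solution $h=h(w,\zeta)\in\cD$ that is holomorphic in $(w,\zeta)$, and
\[
\Phi_w(\zeta):=\Psi_w(h)e^{-\frac n2\la Ph-\zeta,Ph-\zeta\ra}
\]
satisfies $|\Phi_w/\Psi_w-1|\le\tau$. The operator $B:=nP-\nabla^2\log\Psi_w(h)$ is invertible, and locally uniformly in $\zeta$,
\[
\Theta_p/\Phi_w^p\to a,\qquad a^2=e^{\E[Q]-nN}/\dt B .
\]
\end{proposition}

\begin{proof}
We choose a small $r<r_0/2$, then a small $\eps$, and finally a large $n$. All estimates are uniform in $w$ and $\zeta$. For $\zeta\in\cD_{n,R}$ and $h\in\cD_{R+1}$, put $\Xi_h:=\Xi+\sqrt p(Ph-\zeta)$. On $\{\|Y^h-z^h\|_T<2r\}$ define
\[
\mathcal Z(h):=\varphi_\nu(Y^h)^p\exp\Big(p\la b,h\ra-\frac p2\la h,h\ra+\sqrt pX(b-h)-\frac n2\la\Xi_h,\Xi_h\ra\Big).
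\]
Let $G$ be the event of Lemma~\ref{lem:sde}(i) for $L=E_\C$, and set $\Theta_p(w,\zeta):=\E[\mathcal Z(\zeta)\1_G]$. Since $G$ does not depend on $\zeta$, this function is holomorphic.

\smallskip
\emph{Step 1.} We prove (a) and (b). For real $\zeta$, the Cameron--Martin theorem shows that $\Theta^0_p$ is the expectation of $\mathcal Z(\zeta)$ with $Y^\zeta$ replaced by $Z^{(p,\zeta)}$. The two processes agree on $G$. By \ref{A3}, the $L^2$-norm of $|\varphi_\nu(Z^{(p,\zeta)})|^pe^{-\sqrt pX(\zeta)/2}$ is at most $C^p$. H\"older's inequality with exponents $2,4,4$ bounds the contribution of $G^c$ by $C_nC^p\eps^{p/4}$, which gives (a).

Put $S:=(1+nP)^{-1}$. For real $g$,
\[
\E\big[e^{\sqrt pX(g)-n|\Xi|^2/2}\big]\le e^{p\la g,Sg\ra/2}.
\]
By the definition of $\cW_n$, we have $S(b-\zeta)\to0$ uniformly as $n\to\infty$. Moreover, $|\varphi_\nu(Y^\zeta)|\le|\varphi_\nu(z^\zeta)|+Cr$ on $G$. Taking $g=\Re(b-\zeta)$ gives (b).

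\smallskip
\emph{Step 2.} We construct $h$. Let $|\Psi_w(\zeta)|>\tau$ and $\Lambda(h):=\varphi_\nu(z^h)$. Then $|\Lambda|$ is bounded above and away from zero on a ball of fixed radius around $\zeta$. For $h=\zeta+\eta$, the equation in (c) reads
\[
\eta=S\big(b-\zeta+\nabla\log\Lambda(\zeta+\eta)\big).
\]
By \eqref{eq:compact}, the right-hand side tends to zero uniformly on that ball. By Cauchy's estimates it is a contraction on the ball of half the radius. Its fixed point is holomorphic in $(w,\zeta)$ and tends to zero uniformly, while $nP\eta=\nabla\log\Psi_w(h)$ stays bounded. Hence $\Phi_w/\Psi_w\to1$ uniformly.

\smallskip
\emph{Step 3.} We shift the noise from $\zeta$ to $h$. For $|s|\le2$, put $h_s:=\zeta+\Re\eta+s\Im\eta$, so that $h_i=h$. Define
\[
J(s):=\E\big[\mathcal Z(h_s)\1_{\{\|Y^{h_s}-z^{h_s}\|_T<r\}}\big].
\]
Let $h'$ be $\zeta$ or one of the $h_s$. Since $n(Ph'-\zeta)$ is bounded, every event $G_0\subset\{\|Y^{h'}-z^{h'}\|_T<2r\}$ satisfies
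\begin{equation}\label{eq:cut}
\E\big[|\mathcal Z(h')|\1_{G_0}\big]\le C^p\,\E\big[\1_{G_0}e^{-n|\Xi|^2}\big]^{1/2}.
\end{equation}
Let $G'$ be the event of Lemma~\ref{lem:sde}(i) for the span of $\zeta$, $\Re\eta$ and $\Im\eta$. The function $\tilde J(s):=\E[\mathcal Z(h_s)\1_{G'}]$ is holomorphic. By \eqref{eq:cut}, it is bounded by $C^p$ and lies within $C_nC^p\eps^{p/2}$ of $J(s)$.

For real $s$ the shift $h_s-\zeta$ is real, and the Cameron--Martin theorem gives
\[
J(s)=\E\big[\mathcal Z(\zeta)\1_{\{\|Y^{\zeta}-z^{h_s}\|_T<r\}}\big].
\]
For large $n$ we have $\|z^{h_s}-z^\zeta\|_T\le r/2$, so the last event contains $G$. Thus $|\tilde J(s)-\Theta_p|\le C_nC^p\eps^{p/2}$ on $[-2,2]$. By \eqref{eq:two}, the same bound holds at $s=i$ with $\eps^{p/6}$ in place of $\eps^{p/2}$. For small $\eps$, we conclude that
\[
|\Theta_p-J(i)|\le C_n(\tau/4)^p .
\]
This is negligible compared with $|\Phi_w|^p\ge(\tau/2)^p$.

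\smallskip
\emph{Step 4.} We evaluate $J(i)$. Write $Y=Y^h$, $z=z^h$, $\ell:=(\log\varphi_\nu)'(z)$ and $\xi^p:=\sqrt p(Y-z)$. Let $\Delta\mu$ and $\Delta\sigma$ be the differences of the coefficients at $Y$ and $z$, and let $k$ be as in \eqref{eq:k}. The equation for $h$ says that $b-h-nP\eta=-\sigma(\cdot,z)^\top k$. By \eqref{eq:k}, the linear terms cancel, and on $\{\|Y-z\|_T<r\}$ we get
\[
\mathcal Z(h)=\Phi_w^p\,e^{U_p-n|\Xi|^2/2},
\]
where
\begin{align*}
U_p:={}&p\Big(\log\frac{\varphi_\nu(Y)}{\varphi_\nu(z)}-\ell(Y-z)\Big)
+p\int_0^Tk_t\cdot\big(\Delta\mu_t+\Delta\sigma_th_t-\cA_t(Y-z)\big)dt\\
&+\sqrt p\int_0^Tk_t\cdot\Delta\sigma_t\,dX_t .
\end{align*}
On this event, Taylor's formula gives
\[
\Re U_p\le C\|\xi^p\|_{T_r}^2+\int_0^{T_r}\gamma_t\cdot dX_t,\qquad |\gamma_t|\le C\|\xi^p\|_t,
\]
with $\gamma$ adapted and $C$ independent of small $r$. We apply the Cauchy--Schwarz inequality against the exponential supermartingale of $4\int\gamma\cdot dX$. The second moment of $e^{U_p-n|\Xi|^2/2}$ on the event is then at most
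\[
\E\big[\exp\big(C\|\xi^p\|^2_{T_r}-2n|\Xi|^2\big)\big]^{1/2},
\]
which is bounded by Lemma~\ref{lem:sde}(ii).

As $p\to\infty$, the process $\xi^p$ converges in probability to the Gaussian solution of $d\xi_t=\cA_t\xi\,dt+\sigma(t,z)\,dX_t$ with $\xi_0=0$. Hence $U_p\to Q/2$, where
\begin{equation}\label{eq:Q}
\begin{split}
Q:=(\log\varphi_\nu)''(z)[\xi,\xi]&+\int_0^Tk_t\cdot\big(\mu''(t,z)[\xi,\xi]+\sigma''(t,z)[\xi,\xi]h_t\big)dt\\
&+2\int_0^Tk_t\cdot\big(\sigma'(t,z)\xi\big)\,dX_t .
\end{split}
\end{equation}
By uniform integrability, $\Theta_p/\Phi_w^p\to a:=\E[e^{(Q-n|\Xi|^2)/2}]$. The quotients are holomorphic and uniformly bounded, so the convergence is locally uniform.

The variable $Q-\E[Q]$ lies in the second Wiener chaos. Differentiating the equation for $z^h$ twice and using \eqref{eq:k}, we see that a shift of $X$ by $\int_0^\cdot g_t\,dt$ changes $\E[Q]$ by $\la\nabla^2\log\Lambda(h)g,g\ra$. Thus $Q-n|\Xi|^2$ has mean $\E[Q]-nN$ and Hilbert--Schmidt kernel $1-B$. Integrability of its half-exponential forces $\Re B>0$, so $B$ is invertible. The Gaussian formula for quadratic functionals now gives the stated value of $a^2$. For real kernels this formula follows by diagonalization, and it extends to $\Re B>0$ by analytic continuation.
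\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:morse}

\emph{Step 1: the upper bound.} Let $v>V(w_0)$. Choose $\rho$ with $C_0e^{-\rho}<v$. Choose $R$ such that $\cD_R$ contains the real ball of radius $\rho$ and $\limsup_nV_{n,R}(w_0)<v$. Given $\tau$, take $n$ large and an $(n,R)$-contour on which $|\Psi_{w_0}|<v$. Holomorphic $N$-forms are closed, so $\int_D\Theta_p\,d\zeta=\int_\Sigma\Theta_p\,d\zeta$. By \eqref{eq:tail} and Proposition~\ref{prop:red}(a),(b),
\[
|M_p(w)|\le C_np^{N/2}(v+2\tau)^p
\]
on a neighborhood of $w_0$. Hence both limits in part (a) are at most $V(w_0)$.

Let $\cG$ be the open set of sources near which \eqref{eq:main} holds, for a holomorphic family of nondegenerate critical points with $\Psi_w(h_w)\ne0$. In Steps 2--5 we prove the following claim.

\smallskip\noindent\textbf{Claim.} \emph{Let $0<v<V(w_0)$ and $0<\delta<\min\{\frac12,\delta_0-\|\nu_0\|_{\rm TV}\}$. Then there is $w_1\in\cG$ with $\|w_1-w_0\|\le\delta$ and $|\Psi_{w_1}(h_{w_1})|\ge(1-\delta)v$.}

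\smallskip
\emph{Step 2: the penalized height.} Put $v_0:=\sup_H|\Psi_{w_0}|>v$. Choose $\rho$ with $C_0e^{-\rho}\le v/8$, and let $\rho_1$ bound $\|\iota\|$ on the ball of radius $\rho$ in $H$. Define
\[
\rho_2:=\rho_1+\frac1\delta\log\frac{2v_0}{v},\qquad
\lambda:=\frac{\delta v^2}{5(1+\rho_2)^2},\qquad
R:=3+v_0\sqrt{2/\lambda}>\rho_2 .
\]
By equicontinuity there are times $t_1,\dots,t_J$ such that $\|y\|_T\le1+\max_j|y_{t_j}|$ for all $y=f\circ z^h$ with $h\in\cD_R$. Fix an integer $q$ with $J^{1/q}\le4$.

The number $\tau$ is chosen in Step 5 and depends only on the quantities fixed so far. Take $n$ so large that Proposition~\ref{prop:red} applies, and such that $V_{n,R}(w_0)>v$. Let $D$ be the ball of radius $\rho$ in $E$, and let $\mathcal M$ be the component of $\cD_{n,R}$ containing it. For $e\in E_\C$ with $|e|\le1$, set
\[
\chi(h,y):=|h-e|^2+\Big(\sum_{j\le J}\big(1+|y_{t_j}|^2\big)^q\Big)^{1/q},
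\qquad
F:=|\Psi_{w_0}|^2+\lambda\,\chi\circ\iota\quad\text{on }\mathcal M .
\]
The function $\chi$ is smooth and convex on $\cX$, and $\chi(x)\le5(1+\|x\|)^2$. Write $F^s:=\{F\le s\}$ and $s_0:=2v_0^2$. On $F^{s_0}$ we have $\|\iota\|\le R-2$, so $F^{s_0}$ is compact. Moreover, $F<s_0$ on $D$ and $F<v^2$ on $\partial D$.

The real gradient of $F$ has the form $g(\zeta)-2\lambda e$, with $g$ smooth and independent of $e$. Since $V_{n,R}(w_0)>v$, the function $\Psi_{w_0}$ does not vanish identically on $D$. Its zero set in $\mathcal M$, and the image of that set under $g$, are therefore null sets. By Sard's theorem we can choose $e$ so that all critical points of $F$ are nondegenerate and none is a zero of $\Psi_{w_0}$.

\smallskip
\emph{Step 3: descending the contour.} Let $s_*$ be the infimum of all $s\in[\max_{\partial D}F,s_0]$ such that $[D]=0$ in $H_N(F^{s_0},F^s)$. Clearly $s_*<s_0$. A value $s<v^2$ would give an $(n,R)$-contour on which $|\Psi_{w_0}|<v$. Hence $s_*\ge v^2$.

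For small $\eta>0$, the class $[D]$ is nonzero in $H_N(F^{s_0},F^{s_*-\eta})$ and vanishes in $H_N(F^{s_0},F^{s_*+\eta})$. By the exact sequence of the triple, it comes from $H_N(F^{s_*+\eta},F^{s_*-\eta})$. This group is freely generated by the descending discs $\Sigma_j\subset F^{s_*}$ of the critical points of index $N$ at level $s_*$; see \cite[Theorem~3.2, Remark~3.3]{Mil}. Thus $D$ differs by a boundary in $\mathcal M$ from a chain
\[
\Sigma=\sum_jm_j\Sigma_j+\Sigma',\qquad \operatorname{supp}\Sigma'\subset\{F<s_*\},
\]
and we may assume that $m:=m_1\ne0$. Let $\zeta_*$ be the center of the embedded disc $\Sigma_1$. The chain $\Sigma-m\Sigma_1$ avoids $\zeta_*$.

\smallskip
\emph{Step 4: the tangent source.} Put $x_*:=\iota(\zeta_*)$ and $\psi_*:=|\Psi_{w_0}(\zeta_*)|>0$. Define the source $u$ by
\[
\lambda\chi'(x_*)=2\psi_*^2\Re u,
\]
and set $w_1:=w_0+u$ and $\alpha:=|\Psi_{w_1}(\zeta_*)|$. The first component of $u$ lies in $E_\C$. Since $\zeta_*$ is critical for $F$, it is critical for the holomorphic function $\Psi_{w_1}$ on $\mathcal M$.

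For $x=(h,y)\in\cX$, convexity gives
\[
s_*-\lambda\chi(x)\le\psi_*^2\big(1-2\Re u(x-x_*)\big)-\lambda|h-\zeta_*|^2 .
\]
Using $1+t\le e^t$ and $\psi_*^2\le s_0$, we obtain the key inequality
\begin{equation}\label{eq:key}
\big(s_*-\lambda\chi(x)\big)\,|e^{u(x)}|^2\le\alpha^2e^{-2c|h-\zeta_*|^2},\qquad c:=\frac{\lambda}{2s_0}.
\end{equation}
We use it in two ways. Taking $x=\iota(\zeta)$ gives
\begin{equation}\label{eq:peak}
|\Psi_{w_1}(\zeta)|\le\alpha e^{-c|\zeta-\zeta_*|^2}\qquad\text{on }F^{s_*}\supset\operatorname{supp}\Sigma .
\end{equation}
Taking the supremum over $\|x\|\le\rho_2$ gives
\begin{equation}\label{eq:low}
\alpha\ge\sqrt{1-\delta}\;v\,e^{\rho_2\|u\|}.
\end{equation}

Let $\mathsf H$ be the Hessian of $\log\Psi_{w_1}|_{\mathcal M}$ at $\zeta_*$. By \eqref{eq:peak}, the real quadratic form $\Re\la\mathsf Hx,x\ra$ is at most $-2c|x|^2$ on the real $N$-dimensional tangent space of $\Sigma_1$. It is thus at least $2c|x|^2$ on $i$ times that space. All its $2N$ eigenvalues therefore have modulus at least $2c$, and
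\begin{equation}\label{eq:hess}
\|\mathsf H^{-1}\|\le1/(2c).
\end{equation}
By \eqref{eq:peak}, the part of $\Sigma$ outside any neighborhood of $\zeta_*$ is exponentially negligible in the integral below. Parametrize $\Sigma_1$, rescale by $\sqrt p$, and use \eqref{eq:peak} for domination. This gives
\begin{equation}\label{eq:lap}
\Big(\frac p{2\pi}\Big)^{N/2}\int_\Sigma\Psi_{w_1}^p\,g_p\,d\zeta
=\Psi_{w_1}(\zeta_*)^p\Big(\pm m\,g(\zeta_*)\det(-\mathsf H)^{-1/2}+o(1)\Big)
\end{equation}
for uniformly bounded functions $g_p$ that converge uniformly near $\zeta_*$ to a continuous function $g$.

For $g_p=1$, the integral equals the integral over $D$, where $|\Psi_{w_1}|\le v_0e^{\rho_1\|u\|}$. Since $m\ne0$, it follows that $\alpha\le v_0e^{\rho_1\|u\|}$. Comparison with \eqref{eq:low} yields
\[
(\rho_2-\rho_1)\|u\|\le\log(2v_0/v),\qquad\text{that is,}\qquad\|u\|\le\delta .
\]
In particular, $w_1\in\cW_n$.

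\smallskip
\emph{Step 5: return to Wiener space.} We have $\zeta_*\in\cD_{R-1}$, $\alpha\ge v/2$ and $|\Psi_{w_1}|\le C$ on $\cD_R$. By Cauchy's estimates there is $r_1>0$, independent of $n$, such that the ball $B(\zeta_*,r_1)$ lies in $\mathcal M$, and on this ball $\Psi_{w_1}$ is $C$-Lipschitz and $|\Psi_{w_1}/\Psi_{w_1}(\zeta_*)-1|\le\frac12$. The ball misses $\partial D$, where $|\Psi_{w_1}|\le v/8$.

For $w$ near $w_1$, we apply Lemma~\ref{lem:morse} on this ball to the logarithms of $\Psi_{w_1}/\Psi_{w_1}(\zeta_*)$ and $\Phi_w/\Psi_{w_1}(\zeta_*)$. Its hypotheses follow from \eqref{eq:hess} and Proposition~\ref{prop:red}(c). Given a small $\eps>0$, and for $\tau$ small independently of $n$, we obtain a holomorphic map $\theta$ on $B(\zeta_*,r_2)$ with
\[
|\theta-\mathrm{id}|\le\eps,\qquad \Phi_w\circ\theta=\beta\,\Psi_{w_1},\qquad|\beta-1|\le C(\eps+\tau),
\]
where $\beta$ is a constant and $r_2$ does not depend on $n$, $\eps$ or $\tau$.

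Use a cutoff to interpolate between $\theta$ on $B(\zeta_*,r_2/2)$ and the identity outside $B(\zeta_*,r_2)$. The resulting map $\tilde\theta$ moves points by at most $\eps$ and is homotopic to the identity relative to $\partial D$. Hence
\[
\int_D\Theta_p\,d\zeta=\int_{\tilde\theta(\Sigma)}\Theta_p\,d\zeta .
\]
On the image of the part of $\Sigma$ outside $B(\zeta_*,r_2/2)$, Proposition~\ref{prop:red}(b) and \eqref{eq:peak} give
\[
|\Theta_p|^{1/p}\le\alpha e^{-cr_2^2/4}+C(\eps+\tau).
\]
We now fix $\eps$ and $\tau$, independently of $n$, so that this bound is smaller than $|\beta|\alpha$, and so that $|\beta|\ge\sqrt{1-\delta}$ and $\tau<v/8$. By \eqref{eq:low}, we then have $|\beta|\alpha\ge(1-\delta)v>v/2$. The errors in \eqref{eq:tail} and Proposition~\ref{prop:red}(a) are thus negligible as well.

On the remaining part we pull back by $\theta$ and apply \eqref{eq:lap} with $g_p=((\Theta_p/\Phi_w^p)\circ\theta)\det\theta'$, extended by zero. The point $\zeta_w:=\theta(\zeta_*)$ is a nondegenerate critical point of $\Phi_w$, and we obtain
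\begin{equation}\label{eq:almost}
M_p(w)=\Phi_w(\zeta_w)^p\Big(\pm m\,a(\zeta_w)\det\big(-\tfrac1n\nabla^2\log\Phi_w(\zeta_w)\big)^{-1/2}+o(1)\Big).
\end{equation}

It remains to identify the terms. The equation in Proposition~\ref{prop:red}(c) gives $\nabla\log\Phi_w=n(Ph-\zeta)$ and $\partial_\zeta h=nB^{-1}P$. Thus $h_w:=h(w,\zeta_w)$ is critical for $\Psi_w$ on $\cD$, it is holomorphic in $w$, and $\Psi_w(h_w)=\Phi_w(\zeta_w)$. Furthermore, $-\frac1n\nabla^2\log\Phi_w=1-nPB^{-1}P$ on $E_\C$. The product rule for $\dt$ gives
\[
\dt\big(-\nabla^2\log\Psi_w(h_w)\big)=\dt(B-nP)=e^{nN}\det(1-nPB^{-1}P)\,\dt B\ne0 .
\]
So $h_w$ is nondegenerate, and \eqref{eq:almost} is \eqref{eq:main}. This holds for all $w$ near $w_1$, and the claim is proved.

\smallskip
\emph{Step 6: conclusion.} The claim gives the lower bound in part (a), which is trivial if $V(w_0)=0$. On $\cG$, the function $\lim_p|M_p(w)|^{1/p}=|\Psi_w(h_w)|$ is continuous. It is at most $V(w)$ by Step 1, and at least $V(w)$ by the claim and continuity.

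Finally, suppose that $\cG$ misses a ball around some $w_0\in\cW$. By the claim, $V=0$ on this ball, so $|M_p|^{1/p}\to0$ there by Step 1. Fix $n$. The functions $g\mapsto\frac1p\log|M_p(b_0+g,\nu_0)|$ are subharmonic on $E_\C$ and locally uniformly bounded above. Such a sequence either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Hor}. The second case is excluded, because the sequence tends to $-\infty$ on an open set. Now
\[
\Theta^0_p(w_0,\zeta)=\Big(\frac p{2\pi n}\Big)^{N/2}\int_EM_p(b_0+ig,\nu_0)\,e^{-ip\la g,\zeta\ra-p|g|^2/(2n)}\,dg ,
\]
so \eqref{eq:apriori} yields $|\Theta_p^0(w_0,\zeta)|^{1/p}\to0$ for every $n$ and every $\zeta\in E_n$.

On the other hand, by \ref{A3} there is a dyadic step function $\zeta\in H$ with $\Psi_{w_0}(\zeta)\ne0$. Apply Proposition~\ref{prop:red}(a),(c) with $R>\|\iota(\zeta)\|$ and $\tau<|\Psi_{w_0}(\zeta)|/4$. For large $n$ it gives $|\Theta_p^0(w_0,\zeta)|^{1/p}\to|\Phi_{w_0}(\zeta)|>0$. This contradiction shows that $\cG$ is dense. \qed

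\appendix

\section{Estimates for equations with complex controls}\label{app:sde}

Put $X^\perp:=X-\int_0^\cdot\Xi_t\,dt$. This process consists of Brownian bridges over the dyadic intervals and is independent of $\Xi$.

\begin{proof}[Proof of Lemma~\ref{lem:sde}]
\emph{Step 1.} The Burkholder--Davis--Gundy constant in $L^p$ is $O(\sqrt p)$, which cancels the size of the noise. With Gronwall's lemma we obtain, for $|h|,|h'|\le R+2$,
\begin{equation}\label{eq:mom}
\E\big[\|Y^h-Y^{h'}\|_T^p\big]^{1/p}\le C|h-h'|,\qquad
\E\big[|Y^h_t-Y^h_s|^p\big]^{1/p}\le C|t-s|^{1/2}.
\end{equation}
We take a version that is continuous in $h\in L$. By Kolmogorov's chaining argument, the $\frac14$-H\"older constants of $t\mapsto Y_t^h$, and of $h\mapsto Y^h$ on the ball of radius $R+2$ in $L$, have $L^p$-norms bounded uniformly in large $p$. Only the second bound depends on $\dim L$. By Markov's inequality, each constant exceeds a suitable level with probability at most $\eps^p$. In particular, there is a compact set $\mathcal K$ of paths, independent of $n$, $p$ and $h$, such that $Y^h\notin\mathcal K$ has probability at most $\eps^p$ for large $p$.

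\smallskip
\emph{Step 2.} Fix $h\in\cD_{R+1}$ and write $\sigma_t:=\tilde\sigma(t,Y^h)$. Gronwall's lemma gives
\[
\|Y^h-z^h\|_T\le Cp^{-1/2}\Big\|\int_0^\cdot\sigma_t\,dX_t\Big\|_T .
\]
Let $\pi_n$ replace a function on each dyadic interval by its mean over the preceding interval, and by zero on the first. These contractions of $L^2$ converge strongly to the identity, hence uniformly on the compact set $\{\tilde\sigma(\cdot,y)\colon y\in\mathcal K\}$. On $\{Y^h\in\mathcal K\}$, the martingale $\int(\sigma-\pi_n\sigma)\,dX$ therefore has quadratic variation at most $\eps_n$, where $\eps_n\to0$. Also,
\[
\Big\|\int_0^\cdot(\pi_n\sigma)_t\,dX_t\Big\|_T\le C\big(|\Xi|+\|X^\perp\|_T\big).
\]
If $\|Y^h-z^h\|_T\ge r/4$, then one of $|\Xi|$, $\|X^\perp\|_T$ and the supremum of that martingale exceeds a fixed multiple of $\sqrt p$. The exponential inequalities for Brownian bridges and continuous martingales give, for some $c_1>0$ and all large $p$,
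\[
\E\big[\1_{\{\|Y^h-z^h\|_T\ge r/4\}}e^{-n|\Xi|^2}\big]
\le\eps^p+e^{-c_1np}+C_ne^{-c_12^np}+Ce^{-c_1p/\eps_n}.
\]
For large $n$ this is at most $C_n\eps^p$. Apply this bound on a fine finite net of $L\cap\cD_{R+1}$, chosen independently of $p$, and use the H\"older bound in $h$. This proves the estimate in (i).

\smallskip
\emph{Step 3.} We prove holomorphy on the random open set $\mathcal U$ of all $h\in L$ with $|h|<R+2$ for which $Y^h$ takes values in $\{|f|<R+3\}$. Fix $h,g\in L$. Stopping before the exit time and using Gronwall's lemma shows that, on $\{h\in\mathcal U\}$, the quotients $(Y^{h+sg}-Y^h)/s$ converge in probability to the solution of the linearized equation as $s\to0$ in $\C$. By \eqref{eq:mom} they are bounded in $L^2$, jointly in $h$ and the noise. Hence, almost surely and for all rational $t$, the distributional $\bar\partial$-derivative of $h\mapsto Y^h_t$ is an $L^2$-function that vanishes on $\mathcal U$. Weyl's lemma and continuity complete the proof of (i).

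\smallskip
\emph{Step 4.} For (ii), Gronwall's lemma gives
\[
\sqrt p\,\|Y^h-z^h\|_{T_r}\le C\Big(|\Xi|+\Big\|\int_0^\cdot\sigma(t,z^h)\,dX^\perp_t\Big\|_T+\Big\|\int_0^{\cdot\wedge T_r}\big(\sigma_t-\sigma(t,z^h)\big)dX_t\Big\|_T\Big).
\]
The first term is absorbed by $e^{-n|\Xi|^2}$ for large $n$. The second is the supremum of a centered Gaussian process. Its mean is uniformly bounded by Jensen's inequality, and the maximal variance of the process tends to zero uniformly by \eqref{eq:compact}. By Gaussian concentration, any prescribed multiple of its square has a uniformly bounded exponential moment for large $n$. The same holds for the third term when $r$ is small, since that martingale has quadratic variation at most $Cr^2$. The Cauchy--Schwarz inequality gives (ii).
\end{proof}

\section{A dimension-free Morse lemma}

We use the method of Palais \cite{Pal} and keep track of the constants. Write $B_r$ for the centered ball of radius $r$ in $\C^N$.

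\begin{lemma}\label{lem:morse}
Let $c,r_1>0$. There is $r_2\in(0,r_1/2)$, and for each $\eps\in(0,r_2/2)$ there is $\tau_0>0$, both independent of $N$, with the following property. Let $g_0,g$ be holomorphic on $B_{r_1}$ with
\[
|g_0|\le1,\qquad\nabla g_0(0)=0,\qquad\|\nabla^2g_0(0)^{-1}\|\le1/c,\qquad|g-g_0|\le\tau_0 .
\]
Then there is a holomorphic map $\theta$ on $B_{r_2}$ such that $|\theta-\mathrm{id}|\le\eps$ and $g\circ\theta-g_0$ is constant. The point $\theta(0)$ is a nondegenerate critical point of $g$ and depends holomorphically on $g$.
\end{lemma}

\begin{proof}
Cauchy's estimates in operator norm do not depend on $N$. With $\mathsf H:=\nabla^2g_0(0)$, we can therefore choose $r_2$ such that $\|\mathsf H^{-1}\nabla^2g-1\|\le1/100$ on $B_{8r_2}$ whenever $\tau_0$ is small. The contraction $x\mapsto x-\mathsf H^{-1}\nabla g(x)$ gives a nondegenerate critical point $x_g=O(\tau_0)$. On $B_{6r_2}$ put
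\[
A_g(x):=2\int_0^1(1-s)\nabla^2g(x_g+sx)\,ds,\qquad
\phi_g(x):=\big(\mathsf H^{-1}A_g(x)\big)^{1/2}x,
\]
where the square root is the binomial series. Every matrix $\mathsf H(\mathsf H^{-1}A_g)^j$ is symmetric, so
\[
\tfrac12\la\mathsf H\phi_g(x),\phi_g(x)\ra=\tfrac12\la A_g(x)x,x\ra=g(x_g+x)-g(x_g).
\]
Since $|\phi_g(x)-x|\le|x|/100$, we have $\|\phi_g'-1\|\le1/10$ on $B_{4r_2}$. Hence $\phi_g$ has a $2$-Lipschitz holomorphic inverse on $B_{2r_2}$. Moreover, $\phi_g-\phi_{g_0}=O(\tau_0)$. The map $\theta:=x_g+\phi_g^{-1}\circ\phi_{g_0}$ has the required properties.
\end{proof}

\end{document}
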